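# The statistical and computational resolution of seriation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately a hidden ordering can be recovered from a noisy permuted Robinson matrix, as a function of how its entries decay away from the diagonal. The decay profile is arbitrary, apart from a condition on lags beyond $n/2$, and the matrix need only be comparable to a Toeplitz matrix with that profile. One explicit functional of the profile gives the optimal maximum error. A second gives the error attainable in polynomial time, and a low-degree lower bound matches it for every matrix in the class. For Toeplitz matrices, a single algorithm attains this error up to logarithmic factors in the noise level, without knowing the profile, and certifies its own accuracy. In particular, up to logarithmic factors, exact recovery of the ordering of a Toeplitz Robinson matrix has no statistical-computational gap.

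## 1. Introduction

In seriation, $n$ objects have an unknown linear order, and we observe noisy similarities that tend to decrease with distance in that order [14]. Once correctly ordered, the mean similarity matrix is a *Robinson matrix*: its entries decrease away from the diagonal. The task is to locate every object as precisely as possible.

**Limitations of existing results.** Two kinds of decay are well understood. For roughly linear decay, Issartel, Giraud and Verzelen [8] show that the optimal maximum error is of order $\sqrt{n\log n}$ positions, and that it is attainable in polynomial time. For a constant band, there are signal strengths at which recovery is possible but low-degree polynomials fail [2, 5].

Worst-case rates over all Toeplitz matrices are driven by bands, and say little about a given matrix. The authors of [8, Section 5.3] ask how the difficulty of seriation depends on the structure of the matrix, and note that this is open even in the Toeplitz class.

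### 1.1 Contributions

We answer this question for a class containing both the Toeplitz matrices and the bi-Lipschitz matrices of [6, 8].

- **Two formulas.** We define a statistical resolution $w_{\rm stat}$ and a computational resolution $w_{\rm comp}$ directly from the decay profile.
- **Matching bounds.** For every matrix in the class, no estimator beats $w_{\rm stat}$ and no low-degree polynomial beats $w_{\rm comp}$. The first is attained by exhaustive search and the second in polynomial time. The bounds match after multiplying $\sigma$ by a power of $\log n$, or by $n^\varepsilon$ for polynomial time outside the Toeplitz case.
- **Adaptation.** For Toeplitz matrices, one algorithm attains $w_{\rm comp}$ for all profiles at once and returns a valid error bound.
- **Exact recovery.** For every Toeplitz Robinson matrix, this algorithm recovers the order exactly down to the information-theoretic threshold, up to logarithmic factors.

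### 1.2 Related literature

**Toeplitz seriation.** Cai and Ma [3] study exact recovery in terms of the Frobenius separation between reorderings. They require separation $\sigma\sqrt{n\log n}$ for least squares and $\sigma n^2$ for a polynomial-time method. Berenfeld, Carpentier and Verzelen [2] obtain worst-case Frobenius rates. Bands are studied in [4, 5, 12], and graphons in [9, 10]. To our knowledge, no earlier work treats a general profile or describes how its different scales interact.

**Borrowed ideas.** Ordering by connected components around a pivot comes from [2, 8]. Repeated refinement of a partial order is standard in ranking [13]. Our sweep is a delayed version of maximum cardinality search [16], and its propagation from a boundary recalls spatial coupling [11]. It uses the semidefinite certificate for two communities [1].

The low-degree bound starts from the inequality of Schramm and Wein [15]. Cumulants under a random permutation were first controlled for this purpose in [5]. We give a different argument, based on Good's formula [7].

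### 1.3 Organization and notation

Section 2 gives the setting, Section 3 the algorithm, Section 4 the results and Section 5 a discussion. Section 6 derives the upper bounds from four propositions. The appendices prove these propositions and the lower bounds.

The letters $c,C$ denote positive constants, numerical unless stated otherwise. Intervals are sets of integers, and $N=\lfloor (n-1)/2\rfloor$. Throughout, $n$ exceeds a large constant.

## 2. Statistical setting and structural assumptions

### 2.1 Model and loss

We observe the symmetric array
$$A_{ij}=F_{\pi_i\pi_j}+\sigma E_{ij},\qquad i<j,$$
where $\pi$ is an unknown permutation of $[n]$, the $E_{ij}$ are independent standard normal variables, and $\sigma$ is known.

An ordering $\hat\pi$ has *radius* $\rho$ if $\max_i|\hat\pi_i-\pi_i|\le\rho$, for $\pi$ or for its reversal. The smallest such $\rho$ is $nL_{\max}(\hat\pi,\pi)$, where $L_{\max}$ is the loss of [8].

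### 2.2 Structural assumptions

A *profile* is any real sequence $\theta_1\ge\dots\ge\theta_{n-1}$, extended by $\theta_r=\theta_{n-1}$ for $r\ge n$. Its increments are $g_r=\theta_r-\theta_{r+1}$.

**Definition 2.1.** For $\kappa\ge1$, the class $\mathcal Q(\theta,\kappa)$ consists of the symmetric matrices $F$ such that, whenever $x'\le x<y\le y'$,
$$\theta_{y-x}-\theta_{y'-x'}\ \le\ F_{xy}-F_{x'y'}\ \le\ \kappa\,(\theta_{y-x}-\theta_{y'-x'}).\tag{1}$$

Taking $\kappa=1$ gives the Toeplitz matrix $F_{xy}=\theta_{|x-y|}$, up to an additive constant. Taking $\theta_r=-\alpha r/n$ and $\kappa=\beta/\alpha$ covers the bi-Lipschitz class $\mathcal{BL}(\alpha,\beta)$.

Lags beyond $n/2$ are invisible to the central objects. We therefore write $\bar\theta_r=\theta_{r\wedge(N+1)}$ for the truncated profile, and sometimes assume that long lags do not dominate:
$$g_r\le\kappa g_*\ \text{ for all } r>N,\qquad\text{where } g_*=\min_{N/2\le r\le N}g_r.\tag{T}$$
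This holds for every convex profile and for every profile that is constant beyond $N+1$.

### 2.3 Two measures of signal

For an integer $w\ge1$, put $\Delta_r^w=\theta_r-\theta_{r+w}$ and
$$S(w)=\sum_{r\ge1}(\Delta^w_r)^2,\qquad \Psi(w)=\sum_{r>w}(\Delta^w_r)^2+\frac1w\Big(\sum_{r\le w}\Delta^w_r\Big)^2+(\Delta_1^w)^2 .$$
The quantity $S(w)$ measures the squared distance between two rows that are $w$ positions apart. In $\Psi(w)$, the first $w$ coordinates count only through their sum and through one entry. Hence $\Psi\le2S$.

With $w$ ranging over the powers of two in $[1,n/2]$ and $\max\emptyset=0$, define
$$w_{\rm stat}(\tau)=\max\{w:S(w)<\tau\},\qquad w_{\rm comp}(\tau)=\max\{w:\Psi(w)<\tau\}.$$
A bar on any of these quantities means that it is computed from $\bar\theta$. The function $S$ is increasing, but $\Psi$ need not be. So $w_{\rm comp}$ is the first obstacle met when passing from coarse to fine scales.

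### 2.4 Illustrative examples

Take $\tau\approx\sigma^2$ and ignore logarithms.

1. **Linear decay,** $\theta_r=-\alpha r/n$. Here $S\asymp\Psi\asymp\alpha^2w^2/n$. Both resolutions equal $(\sigma/\alpha)\sqrt n$, as in [8].
2. **Power decay,** $\theta_r=\lambda r^{-a}$ with $a\neq1/2$. Here $S\asymp\Psi\asymp\lambda^2(1\vee w^{1-2a})$, so there is no gap.
3. **Band,** $\theta_r=\lambda\mathbf 1\{r\le k\}$ with $k\le N$. Here $S\asymp\lambda^2(w\wedge k)$, while $\Psi\asymp\lambda^2(1+k^2/w)$ for $w\ge k$. Polynomial time requires $\lambda\gtrsim\sigma(1\wedge\sqrt n/k)$, the threshold of [5].
4. **Two scales,** $\theta_r=-r/n+n^{-b}\mathbf 1\{r\le n^a\}$ with $\sigma=1$ and $0<2b<a<1/2$. The band alone is below the computational threshold. For the sum, $w_{\rm stat}=n^{2b}$, whereas
$$w_{\rm comp}=n^{2b}\ \text{ if } b<a-\tfrac14,\qquad w_{\rm comp}=n^{1/2}\ \text{ if } b>a-\tfrac14 .$$
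A coarse signal can thus make a fine one usable, and the optimal exponent can jump.

## 3. The HALVE algorithm

The algorithm maintains an ordering $\hat\pi$ and a valid radius $\rho$, starting from $\rho=n$. It runs $\lfloor\log_2n\rfloor+1$ rounds. Each round tries three moves and keeps the ordering with the smallest radius found so far.

Call a round *local* if $\rho\le n/200$, and then set $M=16\rho$. Otherwise call it *global*, and set $M=N+1$.

**Long-range move.** In a local round, the current ordering tells us on which side of a close pair the distant objects lie. We estimate which lags beyond $M$ carry signal, and compare the two rows on those lags.

**Entrywise move.** Large increments of the profile are visible in single entries. They split the objects into the two sides of each pivot.

**Sweep.** Objects near an end of the order have fewer neighbours, so row sums reveal an initial segment. We extend it by repeatedly adding the objects most similar to those already placed. The most recent batch is not used as a reference, which keeps the expected scores exactly monotone.

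Only the Toeplitz structure makes row sums reliable. For general matrices in $\mathcal Q(\theta,\kappa)$, a **denoising move** based on a convex program replaces the sweep. The appendices specify all four moves.

**Independent copies.** Let $T=8(\lfloor\log_2n\rfloor+1)$. Draw independent standard Gaussian symmetric arrays $\xi^1,\dots,\xi^T$, with average $\bar\xi$. The arrays $A+\sigma\sqrt T(\xi^t-\bar\xi)$ are independent copies of the model with noise level $\sigma'=\sigma\sqrt T$. Each step reads a fresh copy, again written $A$.

Set $\zeta=C\sigma'\sqrt{\log n}\asymp\sigma\log n$. A linear form in the fresh noise, whose coefficient vector $v$ is determined by the past, is at most $\zeta\|v\|_2$ in absolute value with probability $1-n^{-20}$. We use such bounds simultaneously, by a union bound, without further mention.

## 4. Optimal rates for every profile

### 4.1 Upper bounds

**Theorem 4.1 (Toeplitz matrices).** Let $F_{xy}=\theta_{|x-y|}$ for any profile $\theta$. HALVE runs in polynomial time and uses only $A$ and $\sigma$. With probability at least $1-n^{-2}$, it returns $\hat\pi$ and $\hat\rho$ such that
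$$nL_{\max}(\hat\pi,\pi)\ \le\ \hat\rho\ \le\ C\,\bar w_{\rm comp}(C\sigma^2\log^4n).$$
Under (T), the right side is at most $C\,w_{\rm comp}(C_\kappa\sigma^2\log^4n)$.

**Theorem 4.2 (Heterogeneous matrices).** Let $\theta$ satisfy (T), and let $\varepsilon\in(0,1)$. There are estimators, depending on $(\theta,\kappa,\sigma)$, with the following guarantees for every $F\in\mathcal Q(\theta,\kappa)$ and every $\pi$. Each holds with probability at least $1-n^{-2}$.

1. An exponential-time estimator satisfies $nL_{\max}\le C\big(1\vee w_{\rm stat}(C\sigma^2\log^4n)\big)$.
2. A polynomial-time estimator satisfies $nL_{\max}\le C\big(1\vee w_{\rm comp}(C\sigma^2n^{\varepsilon})\big)$.

Here $C$ depends on $\kappa$, and in part 2 also on $\varepsilon$.

### 4.2 Optimality

The lower bounds hold for each individual matrix, even when that matrix is known.

**Theorem 4.3.** Let $\theta$ be any profile, $F\in\mathcal Q(\theta,\kappa)$ and $1\le w\le n/2$.

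1. If $\kappa^2S(w)\le c\,\sigma^2\log n$, then $\inf_{\hat\pi}\sup_\pi\mathbb P\{nL_{\max}(\hat\pi,\pi)\ge w/2\}\ge1/2$.
2. Let $w\ge2$. Split $[n]$ into at least two consecutive blocks with sizes in $[w,2w)$, and draw $\pi$ uniformly among the permutations that preserve each block. If $\kappa^2\Psi(w)\le c\,\sigma^2D^{-11}$, then every polynomial $P$ of degree at most $D$ satisfies
$$\mathbb E\,(P(A)-\pi_i)^2\ \ge\ w^2/32\qquad\text{for every } i.$$

In part 2 the blocks are known, so the reversal is identifiable. An estimator of radius $w/10$ would therefore locate each $\pi_i$ to within $w/10$. Taking $D=\log^2n$ gives the usual low-degree evidence that polynomial time cannot improve on $w_{\rm comp}$.

### 4.3 Exact recovery

**Corollary 4.4.** Let $F$ be any Toeplitz Robinson matrix and $G^2=\sum_{r\le N}g_r^2$. If $G\ge C\sigma\log^2n$, HALVE recovers $\pi$ up to reversal with probability at least $1-n^{-2}$. If $G\le c\sigma$, every estimator fails with probability at least $1/4$ for some $\pi$.

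*Proof.* For every $w$,
$$\bar\Psi(w)\ge\sum_{w<r\le N}g_r^2+\Big(\sum_{r\le w\wedge N}g_r\Big)^2\ge G^2.$$
So $\bar w_{\rm comp}=0$ in Theorem 4.1. Conversely, swapping positions $N+1$ and $N+2$ changes the law of $A$ by a Kullback–Leibler divergence of at most $2G^2/\sigma^2$. The two-point bound concludes. ∎

That swap moves $F$ by at most $\sqrt8\,G$ in Frobenius norm. With Gaussian noise and unrestricted permutations, the separation $\sigma n^2$ required in [3] for polynomial time can therefore be replaced by $C\sigma\log^2n$.

## 5. Discussion

### 5.1 Where computational gaps come from

Suppose every object is known to within $w$ positions. Lags beyond $w$ can then be used at no computational cost. Shorter lags can be used if single entries exceed the noise, or if their total mass exceeds the noise $\sigma\sqrt w$ of a row sum within the window. These are the three terms of $\Psi(w)$.

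Theorem 4.3 shows that low-degree polynomials have no further source of information. A gap requires short-range signal that is large in $\ell_2$ but small in both of these senses.

### 5.2 Limitations and future directions

The computational lower bound concerns low-degree polynomials, and is not an unconditional hardness result. We assume Gaussian noise of known level. The powers of $\log n$ are not optimized, and on its own class the result of [8] is sharper and allows sub-Gaussian noise.

Outside the Toeplitz case, our polynomial-time estimator uses $(\theta,\kappa)$ and loses $n^\varepsilon$. Robinson matrices that are comparable to no profile are not covered. Without (T), the bounds of Theorems 4.1 and 4.3 need not match.

## 6. Proof of the upper bounds

### 6.1 Guarantees for the moves

Condition on the past, and suppose that the current radius $\rho\ge1$ is valid. Each proposition holds with probability at least $1-n^{-4}$. In a local round, put
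$$\gamma_t=\bar\theta_{t\rho}-\bar\theta_{(t+1)\rho},\qquad\mathcal E=\rho\sum_{t\ge16}\gamma_t^2 .$$
In a global round, put $\mathcal E=0$. Let $\tau_0=C_0\kappa^2\zeta^2\log n$, with $C_0$ large.

**Proposition 6.1 (Long range).** For $F\in\mathcal Q(\theta,\kappa)$, the long-range move returns a valid radius without using $\theta$ or $\kappa$. This radius is at most $\rho/2$ if $\mathcal E\ge\tau_0$.

**Proposition 6.2 (Entries).** Let $F\in\mathcal Q(\theta,\kappa)$ and $R\le n/8$. If $\theta_1-\theta_R>4\zeta$, the entrywise move attains radius $4R$.

For Toeplitz $F$, a version that does not use $\theta$ returns only valid radii. It returns at most $4R$ if $\theta_1-\theta_R>8\zeta$, and it returns $0$ if $g_r>6\zeta$ for some $r\le N$.

**Proposition 6.3 (Sweep).** Let $F$ be Toeplitz. For each integer $1\le b\le\rho/64$, the sweep either aborts or returns an ordering of radius $18b$. It does not abort if $b(\theta_{64b}-\theta_M)>180\,\zeta\sqrt\rho$.

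For the last move, set $M^+=60\rho$ in a local round and $M^+=n-1$ in a global one. Put
$$f_r=(\theta_r-\theta_{M^+})_+,\qquad\mu(k)=\sum_{r\le k}f_r .$$
Given a constant $K\ge64$, let $w$ be the power of two with $Kw\le\rho<2Kw$.

**Proposition 6.4 (Denoising).** For $a\in(0,1/2]$, there are constants $K,C_1$, depending on $(a,\kappa)$, such that the following holds. Assume $F\in\mathcal Q(\theta,\kappa)$, (T), $\mathcal E<\tau_0$ and $w\ge C_1$. Let $k$ maximize $\mu(k)/k^a$ over the powers of two up to $w$. Then radius $\rho/2$ is attainable

- in polynomial time if $\mu(k)^2\ge C_1\tau_0\rho$;
- in exponential time if $\mu(k)^2\ge C_1\tau_0k$.

### 6.2 Splitting the signal

Both $\sqrt S$ and $\sqrt\Psi$ are seminorms of the sequence $g$. Split the increments of $\bar\theta$ into those at lags below $M$ and the rest.

For the rest, $\Delta^w_r\le\gamma_t+\gamma_{t+1}$ with $t=\lfloor r/\rho\rfloor$, where only indices $t\ge16$ contribute. So this part has $S(w)\le4\mathcal E$.

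For the lags below $M$, we have $\Delta_r^w\le(\theta_r-\theta_M)_+$. Put $\mu_0=\sum_{r\le w}(\theta_r-\theta_M)$. Since $\theta_w-\theta_M\le\mu_0/w$ and $M\le202Kw$,
$$\sqrt{\bar\Psi(w)}\le3\sqrt{\mathcal E}+C_K\frac{\mu_0}{\sqrt\rho}+(\theta_1-\theta_{w+1}),\qquad \sqrt{\bar S(w)}\le2\sqrt{\mathcal E}+\Big(\sum_{r\le M}f_r^2\Big)^{1/2}.\tag{2}$$

Now assume (T). The increments beyond $N$ have $S(w)\le n\kappa^2g_*^2w^2$. On the other hand, for $w\le n/2$,
$$c\,nwg_*\le\sum_{r\le N}g_r\min(r,w)=\sum_r(\bar\theta_r-\bar\theta_{r+w})\le2\sqrt{n\bar\Psi(w)}.$$
Hence
$$\Psi\le C_\kappa\bar\Psi,\qquad S\le C_\kappa\bar S.\tag{3}$$

### 6.3 Proof of Theorem 4.1

All returned radii are valid. Take $K=64$ and $\tau=C\zeta^2\log^2n\asymp\sigma^2\log^4n$. It suffices to show that a round halves $\rho$ unless $\rho\le C\bar w_{\rm comp}(\tau)$.

Suppose first that $w\ge64$ and $\bar\Psi(w)\ge\tau$. One of the three terms in (2) is then at least $\sqrt\tau/3$. If it is the first, Proposition 6.1 applies. If it is the third, Proposition 6.2 applies with $R=w+1$.

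If it is the second, note that $\mu_0\le\sum_kk(\theta_k-\theta_M)$, where $k$ ranges over the powers of two up to $w$. So some $k$ satisfies
$$k(\theta_k-\theta_M)\ge c\sqrt{\tau\rho}/\log n .$$
If $k\ge64$, the sweep succeeds with $b=k/64$. Otherwise $\theta_{64}-\theta_M$ or $\theta_1-\theta_{64}$ is at least $c\sqrt{\tau\rho}/\log n$. Then the sweep succeeds with $b=1$, or Proposition 6.2 applies with $R=64$. In every case the new radius is at most $\rho/2$.

Suppose next that $\rho<64K$ and $\bar\Psi(1)\ge\tau$. Then $\sum_{r\le N}g_r^2\ge\tau/2$. Either $\mathcal E\ge\tau/4$, or some $r<16\rho$ has $g_r\ge c\sqrt\tau$. So Proposition 6.1 or 6.2 applies.

In the remaining cases $\rho\le C\bar w_{\rm comp}(\tau)$. The last assertion of the theorem follows from (3). ∎

### 6.4 Proof of Theorem 4.2

Constants now depend on $\kappa$ and $\varepsilon$. We halve $\rho$ while $w\ge C_1$ and the relevant functional at $w$ is at least $\tau$. By (3), we may work with $\bar S$ and $\bar\Psi$. By Proposition 6.1, we may assume $\mathcal E<\tau_0$.

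For part 1, take $a=1/2$ and $\tau=C\tau_0\log n$. If $k'$ is the largest power of two below or equal to $r\wedge w$, then $f_r\le\mu(k')/k'$. Consequently
$$\sum_{r\le M}f_r^2\le C\log n\cdot\mu(k)^2/k .$$
By (2), $\bar S(w)\ge\tau$ implies $\mu(k)^2\ge C_1\tau_0k$, and Proposition 6.4 applies.

For part 2, take $a=\varepsilon/4$ and $\tau=C\sigma^2n^\varepsilon$. By (2), either Proposition 6.2 applies with $R=w+1$, or $\mu(w)\ge\mu_0\ge c\sqrt{\tau\rho}$. In the latter case $\mu(k)^2\ge n^{-2a}\mu(w)^2\ge C_1\tau_0\rho$, and Proposition 6.4 applies. ∎

---

In Appendices A–D we identify each object with its true position. Reversing if necessary, we have $|\hat\pi_x-x|\le\rho$ for all $x$.

## Appendix A. The long-range move

**Procedure.** Consider each $t\ge16$ with $t\rho\le N$. Let $\hat\gamma_t$ be the average of $A_{ij}-A_{ij'}$ over the objects $i$ with $\hat\pi_i\le n/4$, where
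$$\hat\pi_j=\hat\pi_i+(t-2)\rho,\qquad\hat\pi_{j'}=\hat\pi_i+(t+3)\rho.$$
For each nonempty level set $J=\{t:\hat\gamma_t\ge h\}$, put $\mathcal L=\bigcup_{t\in J}[(t-10)\rho,(t+11)\rho]$. On a fresh copy, for $|\hat\pi_x-\hat\pi_y|\le2\rho$, compute
$$T_{xy}=\sum_{l:\ |\hat\pi_l-\hat\pi_x|\in\mathcal L}\operatorname{sign}(\hat\pi_l-\hat\pi_x)\,(A_{yl}-A_{xl}).$$
Declare $x\prec y$ if $T_{xy}>2\zeta\sqrt{|\mathcal L|}$ for some $J$, or if $\hat\pi_y>\hat\pi_x+2\rho$. Sort the objects by their number of declared predecessors. Return as radius the largest number $\omega$ of objects left incomparable with a single object.

**Validity.** Every $l$ in the sum lies on the indicated side of both $x$ and $y$. So $\mathbb ET_{xy}\le0$ when $x>y$. The noise is at most $2\zeta\sqrt{|\mathcal L|}$, so all declarations are correct. Object $x$ has between $x-1-\omega$ and $x-1$ declared predecessors. Pairs more than $\omega$ apart are therefore sorted correctly, and $\omega$ is a valid radius.

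**Progress.** Let $x<y$ with $|\hat\pi_x-\hat\pi_y|\le2\rho$, so that $y-x\le4\rho$. Expand $\mathbb ET_{xy}$ over the adjacent pairs $(z,z+1)$ with $x\le z<y$.

For $r\le N$, at least one of $l=z-r$ and $l=z+1+r$ lies in $[n]$. This $l$ belongs to the sum if $[r-6\rho,r+6\rho]\subset\mathcal L$, and it then contributes at least $g_r$. Thus
$$\mathbb ET_{xy}\ge(y-x)\,\Sigma,\qquad\Sigma=\sum\big\{g_r:\ r\le N,\ (t-4)\rho\le r<(t+5)\rho\text{ for some }t\in J\big\}.$$

By (1), the mean of $\hat\gamma_t$ lies between $\gamma_t$ and $\kappa(\theta_{(t-4)\rho}-\theta_{(t+5)\rho})$. Its noise is at most $\eta=3\zeta/\sqrt n$.

There is an index $q\le n/\rho$ such that the $q$-th largest value $u$ among the $\gamma_t$ satisfies $qu^2\ge\mathcal E/(\rho\log en)$. If $\mathcal E\ge\tau_0$, then $u\ge4\eta$.

Take $h=u-\eta$. Then $|J|\ge q$ and $\Sigma\ge u$. Moreover, every $t\in J$ has $\theta_{(t-4)\rho}-\theta_{(t+5)\rho}\ge u/(2\kappa)$. At most five of these lag ranges extend beyond $N$, and each lag lies in at most nine of them. Hence $\Sigma\ge c|J|u/\kappa$. As $|\mathcal L|\le22\rho|J|$,
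$$\frac{\mathbb ET_{xy}}{\zeta\sqrt{|\mathcal L|}}\ \ge\ c\,\frac{y-x}{\rho}\cdot\frac{\sqrt{\mathcal E}}{\kappa\zeta\sqrt{\log n}} .$$
For $C_0$ large, this exceeds $4$ whenever $y-x>\rho/4$. All such pairs are declared, so $\omega\le\rho/2$. ∎

## Appendix B. The entrywise move

**Lemma B.1.** Let $1\le R\le n/8$. Suppose that for each $v$ we have a graph $\mathcal G_v$ on $[n]\setminus\{v\}$ with two properties.

- No edge joins the two sides of $v$.
- Consecutive objects that are both at distance at least $R$ from $v$ are adjacent.

Then an ordering of radius $4R$ can be computed in polynomial time.

*Proof.* The intervals $[1,v-R]$ and $[v+R,n]$, when nonempty, each lie in one component of $\mathcal G_v$. All other components have fewer than $R$ elements.

Choose $v_0$ whose graph has two components $L,L'$ of size at least $n/4$. The central object qualifies. Up to reversal, $1\in L$ and $n\in L'$.

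For $v\in L$, let $t_v$ be the largest size of a component of $\mathcal G_v$ disjoint from $L'$, or zero if there is none. Then $|t_v-v|\le R$. For $v\in L'$, define $n+1-t_v$ symmetrically. For the remaining $v$, which are within $R$ of $v_0$, set $t_v=|L|$. In all cases $|t_v-v|<2R$, so sorting by $t_v$ gives radius $4R$. ∎

**Proof of Proposition 6.2.** Join $x$ and $y$ in $\mathcal G_v$ when
$$A_{xy}>\min(A_{xv},A_{yv})+2\zeta.$$
If $v$ lies between $x$ and $y$, then $F_{xy}\le\min(F_{xv},F_{yv})$, so there is no edge. If $x\ge v+R$, then $F_{x,x+1}-F_{v,x+1}\ge\theta_1-\theta_R>4\zeta$, so there is one. The left side is symmetric, and Lemma B.1 applies.

Now let $F$ be Toeplitz, and put $n_r=\sum_{j\le r}(n-j)$. The $n_r$-th largest entry of $A$ is within $\zeta$ of $\theta_r$. We use the smallest $R\le n/8$ for which the largest entry exceeds the $n_R$-th largest by more than $6\zeta$. This test certifies $\theta_1-\theta_R>4\zeta$, and it is passed if $\theta_1-\theta_R>8\zeta$.

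We also test, for each $r\le N$, whether the $n_r$-th largest entry exceeds the next by more than $4\zeta$. This happens if $g_r>6\zeta$. When it happens, $g_r>2\zeta$, so the $n_r$ largest entries are exactly the pairs at distance at most $r$.

This graph determines the order. A vertex of minimum degree is an end, say $1$. Its neighbours $2,\dots,r+1$ have strictly increasing degrees. Then, for $x=2,3,\dots$, the object $x+r$ is the only neighbour of $x$ not yet placed. ∎

## Appendix C. The sweep

Put $\epsilon=15\zeta\sqrt\rho$. This bounds a sum of at most $200\rho$ fresh noise entries. Call $U$ a *prefix at $p$* if $[1,p-b]\subset U\subset[1,p+b]$.

### C.1 Certified cuts

Let $s$ be nondecreasing on a totally ordered set, and let $|\hat s-s|\le\epsilon$. Call the cut at rank $q$ *certified with width $b$* if the order statistics satisfy
$$\hat s_{(q)}-\hat s_{(q-b)}>4\epsilon,\qquad\hat s_{(q+b)}-\hat s_{(q)}>4\epsilon.$$
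Order statistics are 1-Lipschitz in the supremum norm, which gives two facts.

- If the cut is certified, both true gaps exceed $2\epsilon$. The $q$ elements with smallest $\hat s$ then include the first $q-b$ elements, and lie among the first $q+b$.
- If both true gaps exceed $6\epsilon$, the cut is certified.

For the claim that the sweep does not abort, write $\lambda=\theta_{64b}-\theta_M$ and assume $b\lambda>12\epsilon$. Let $t^*$ be the largest lag with $\theta_{t^*}\ge\theta_M+\lambda/2$. Then $64b\le t^*<M$.

### C.2 Seeding

We first build nested prefixes $U_j$ at $p_j=4jb$, for $j\le j_0$. The move aborts if $j_0<2$. We show that, under the assumption on $\lambda$, the last of them satisfies
$$p_{j_0}>t^*-13b.\tag{4}$$

**Local round.** On the pool $\{x:\hat\pi_x\le17\rho\}$, use the score $\hat s_x=\sum_{l\ne x:\ \hat\pi_l\le37\rho}A_{xl}$. The pool contains $[1,M]$ and lies in $[1,18\rho]$. The set of columns contains $[1,36\rho]$. Therefore the mean score satisfies
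$$s_{x+1}-s_x\ge\theta_x-\theta_{36\rho-x}\ge0\qquad(x<18\rho).$$
While $p_j+b<M$ and the cut at $p_j$ is certified, let $U_j$ consist of the $p_j$ objects with lowest score. This is a prefix at $p_j$. The increments are at least $\lambda/2$ for $x\le t^*$, which gives (4).

**Global round.** Use the full row sums. Their means satisfy $s_{x+1}-s_x=\theta_x-\theta_{n-x}$, so they are nondecreasing along $1,n,2,n-1,\dots$.

While $p_j+b<M$ and the cut at $2p_j$ is certified with width $2b$, let $V_j$ consist of the $2p_j$ objects with lowest score. Then $V_j$ is the union of a prefix at $p_j$ and the mirror image of such a prefix.

Let $J$ be the last such index, and abort if $J<6$. The last certificate implies
$$\lambda^*:=\theta_{p_J}-\theta_{n-p_J}>2\epsilon/b\ge240\,\zeta/\sqrt b .$$
Under the assumption on $\lambda$, we also have $p_J>t^*-5b$. It remains to separate the two ends.

On a fresh copy, let $h$ be the average of $A$ over $V_1\times(V_4\setminus V_3)$. Among these pairs, those from the same end have means in $[\theta_{p_J},\theta_{5b}]$. Those from opposite ends have means in $[\theta_{n-10b},\theta_{n-p_J}]$. Each kind makes up at least $3/8$ of the pairs. Hence
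$$\theta_{n-10b}+\lambda^*/3\le h\le\theta_{5b}-\lambda^*/3 .$$
Let $z_x=\pm1$ indicate the end to which $x\in V_1$ belongs. Then $z_xz_y(F_{xy}-h)\ge\lambda^*/3$ for all distinct $x,y\in V_1$.

Maximize $\sum_{x\ne y}(A_{xy}-h)X_{xy}$ over the positive semidefinite matrices $X$ on $V_1$ with unit diagonal. The objective at $zz^\top$ minus the objective at $X$ equals
$$\langle\Lambda,\operatorname{diag}(z)X\operatorname{diag}(z)\rangle,$$
where $\Lambda$ is the Laplacian with weights $z_xz_y(A_{xy}-h)$. On $\mathbf 1^\perp$, the signal part of $\Lambda$ is at least $8b\lambda^*/3$. Its noise part has operator norm at most $2\zeta\sqrt{8b}$, which is smaller. So $zz^\top$ is the unique maximizer, and we have split $V_1$ exactly.

On a fresh copy, assign each $x\in V_{J-2}\setminus V_1$ to the part of $V_1$ with which it has the larger average. The lags to its own part are at most $p_J$, and the lags to the other part are at least $n-p_J$. The means thus differ by at least $\lambda^*$, which exceeds the noise $2\zeta/\sqrt{3b}$.

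Call one end left, and let $U_j$ be the left part of $V_j$, for $j\le j_0=J-2$. These are nested prefixes, and (4) holds.

### C.3 Propagation

All of this stage uses one fresh copy. Given $U_{j-1}$ and $U_j$ with $j\ge j_0$, put $p=p_{j+1}=p_j+16b$. Stop if $p+b>n$.

Let $W_p=\{l:|\hat\pi_l-p|\le18\rho\}$ in a local round, and $W_p=[n]$ in a global one. For $x\notin U_j$, use the score
$$\hat s_x=-\sum_{l\in U_{j-1}\cap W_p}A_{xl}.$$
Abort unless the cut at rank $p-|U_j|$ is certified. Otherwise, add the $p-|U_j|$ objects with lowest score to form $U_{j+1}$.

**Noise.** Reveal the entry of the pair $\{x,l\}$ at the first step for which $l\in U_{j-1}$, provided that $x\notin U_j$. Every pair revealed earlier has an endpoint in $U_{j-2}$, so this entry is still fresh.

For fixed $x$ and $p$, the accumulated noise is therefore a martingale with at most $|W_p|\le200\rho$ Gaussian increments. By the maximal inequality, it stays below $\epsilon$ in absolute value, for all $x$ and $p$.

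**Validity.** All of $U_{j-1}$ lies to the left of every object outside $U_j$. So the mean score is nondecreasing outside $U_j$. For $|i|\le b$, the object of true rank $p-|U_j|+i$ outside $U_j$ is $p+i$. A certified cut thus makes $U_{j+1}$ a prefix at $p$.

At the end, list the successive layers $U_{j+1}\setminus U_j$ in order, followed by the remaining objects. This ordering has radius $18b$.

**Progress.** The columns in the score include $[l_0,l_1]$, where $l_1=p_{j-1}-b\ge p-33b$. Here $l_0=\max(1,p-17\rho)$ in a local round, and $l_0=1$ in a global one.

Let $p-b\le x<p+b$. Then $x-l_1\le34b$. By (4) and $t^*<M$, we also have $x-l_0+1>t^*$. So
$$s_{x+1}-s_x\ge\sum_{l=l_0}^{l_1}g_{x-l}=\theta_{x-l_1}-\theta_{x-l_0+1}\ge\theta_{64b}-\theta_{t^*+1}\ge\lambda/2 .$$
Both true gaps exceed $6\epsilon$, so the sweep does not abort. This proves Proposition 6.3. ∎

## Appendix D. The denoising move

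We choose powers of two $K_1$, $K$ and $K_2$ in that order, and then $C_1$. Each is large in terms of $a$, $\kappa$ and the earlier choices. Put
$$m_1=k/K_1,\qquad m_2=k/K_2,\qquad k'=1024Kk.$$
By the choice of $k$, every power of two $m\le w$ satisfies
$$\mu(m)\le(m/k)^a\mu(k).\tag{5}$$

If $k<K_2$, then $f_1\ge\mu(k)/K_2$ and $f_w\le w^{a-1}\mu(k)\le f_1/2$. So $\theta_1-\theta_w>4\zeta$, and Proposition 6.2 concludes. From now on, $k\ge K_2$.

We shall build a graph that contains all pairs at distance at most $m_1$, and no pair at distance greater than $2k$. This suffices, for the following reason. Let $\mathcal G_v$ be obtained by isolating all vertices within $2K_1$ steps of $v$. These include every object within distance $2k$ of $v$, and none beyond $4K_1k$. Lemma B.1 then gives radius $20K_1k\le\rho/2$.

### D.1 Windows

In a local round, a pair with $|\hat\pi_x-\hat\pi_y|>3\rho$ is declared a non-edge. To decide any other pair, use
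$$W=\{l:|\hat\pi_l-\hat\pi_x|\le23\rho\},\qquad W'=\{l:|\hat\pi_l-\hat\pi_x|\le28\rho\}.$$
In a global round, use $W=W'=[n]$. In both cases $W'$ has diameter at most $M^+$.

On the interval spanned by $W'$, let $H$ be $F$ minus its smallest off-diagonal entry, with diagonal $\kappa f_1$. By (1), the columns of $H$ are unimodal and $0\le H_{ij}\le\kappa f_{|i-j|}$ for $i\neq j$. Moreover,
$$\|H_i-H_j\|_1\le6\kappa\mu(m)\qquad\text{if }|i-j|\le m.\tag{6}$$
Indeed, the columns outside $[i,j]$ contribute at most $2\kappa\sum_r(f_r-f_{r+m})\le2\kappa\mu(m)$. Those inside contribute at most $4\kappa\mu(m)$.

Fill the missing diagonal of $A$ with any off-diagonal entry from $W'\times W'$. Up to an additive constant, $A$ then equals $H$ plus noise plus a diagonal matrix with entries bounded by $\kappa f_1+\zeta$.

### D.2 Separation

Let $\|\cdot\|_{(k')}$ be the sum of the $k'$ largest absolute coordinates, over the columns in $W$. We claim that
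$$y-x>2k\quad\Longrightarrow\quad\|H_x-H_y\|_{(k')}\ge\mu(k)/(3\kappa).\tag{7}$$

Put $Q=\min(k',M-1)$. First we check that
$$\sum_{r\le k}(\theta_r-\theta_{Q+1})\ge\mu(k)/(3\kappa).\tag{8}$$
There are three cases.

- If $Q<M-1$, then $4k\le w$. By (5), $kf_{Q+1}\le\mu(4k)/4\le\mu(k)/2$.
- If $Q=M-1$ in a local round, then $k(\theta_M-\theta_{M^+})\le7\sqrt{k\mathcal E}\le\mu(k)/2$.
- If $Q=M-1$ in a global round, then (T) gives $\theta_M-\theta_{M^+}\le2\kappa(\theta_k-\theta_M)$.

Each case gives (8).

Now sum $H_{xl}-H_{yl}\ge\sum_{z=x}^{y-1}g_{z-l}$ over the columns $l\in[x-Q,x)\cap[n]$, which lie in $W$. An increment $g_r$ with $r\le Q$ occurs $\min(y-x,r,x-1,y-r-1)_+$ times.

If $x>k$ and $y>N+k$, this count is at least $\min(r,k)$. The sum is then at least the left side of (8), and (7) follows. The mirrored argument applies if $y\le n-k$ and $x\le n-N-k$.

Since $y-x>2k$, the only remaining case is $x\le k$ and $y>n-k$. This can occur only in a global round. Use the columns $x+r$ for $r\le k$. We have $H_{x,x+r}\ge f_r\ge ng_*/5$. By (T), $H_{y,x+r}\le3\kappa^2kg_*\le f_r/2$ once $K\ge30\kappa^2$. This proves (7).

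### D.3 Estimating the rows

Let $\mathcal Z$ be the set of $W\times W'$ matrices with entries in $[0,1/m_2]$, row sums equal to $1$ and column sums at most $1$. Such matrices do not increase $\|\cdot\|_1$, $\|\cdot\|_2$ or $\|\cdot\|_{(k')}$.

Define $\|B\|_\star=\max_v\|Bv\|_{(k')}$, where $v$ ranges over the uniform probability vectors on $m_1$-subsets of $W$. Then $\|B\|_\star\le\sqrt{k'/m_1}\,\|B\|_{\rm op}$.

Let $\hat Z\in\mathcal Z$ minimize a norm of $A_{WW}-ZA_{W'W}$. For polynomial time, use the operator norm and set $s=\rho$. For exponential time, use $\|\cdot\|_\star$ and set $s=k$.

To bound the minimum, partition $[n]$ into intervals with sizes in $[m_2,2m_2)$. Let $Z^*\in\mathcal Z$ average over these intervals. By (6), the rows of $H_{WW}-Z^*H_{W'W}$ have $\ell_1$ norm at most $C\kappa\mu(m_2)$.

The same holds for each column $l$. The intervals within distance $m_2$ of $l$ contribute at most $C\kappa\mu(m_2)$. On the other intervals, the oscillations of the column add up to at most $2\kappa f_{m_2}$, so they contribute at most $4\kappa\mu(m_2)$. By the Schur test, the operator norm is at most $C\kappa\mu(m_2)$.

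The noise has operator norm at most $C\zeta\sqrt\rho$. By a union bound over at most $(2n)^{2k'}$ linear forms, its $\|\cdot\|_\star$ norm is at most $C\zeta k'/\sqrt{m_1}$. Comparing $\hat Z$ with $Z^*$ gives, in both versions,
$$\|H_{WW}-\hat ZH_{W'W}\|_\star\le C\kappa\sqrt{k'/m_1}\;\mu(m_2)+C_2\zeta\sqrt s,$$
where $C_2$ depends on $K_1$, $K$ and $K_2$.

On a fresh copy, let $\hat H_i=\hat ZA_{W',i}$ for $i\in\{x,y\}$. Each coordinate has noise at most $\zeta/\sqrt{m_2}$. By (6), $H_i$ is within $6\kappa\mu(m_1)$ in $\ell_1$ of the average of $m_1$ consecutive columns around $i$. So, up to a common additive constant,
$$\|\hat H_i-H_i\|_{(k')}\le12\kappa\mu(m_1)+C\kappa\sqrt{k'/m_1}\;\mu(m_2)+C_2\zeta\sqrt s,$$
after enlarging $C_2$.

By (5), our choice of $K_1$ makes the first term at most $\mu(k)/(100\kappa)$. The choice of $K_2$ does the same for the second term, and the choice of $C_1$ for the third.

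Join $x$ and $y$ when $\|\hat H_x-\hat H_y\|_{(k')}\le\mu(k)/(6\kappa)$. By (6) and (7), this graph has the two required properties. This proves Proposition 6.4. ∎

## Appendix E. Proof of Theorem 4.3

### E.1 The statistical bound

For $s\le n/4$, let $\pi^s$ exchange $s$ and $s+w$. These permutations are pairwise at distance at least $w/n$ in $L_{\max}$.

By (1), $|F_{sy}-F_{s+w,y}|\le\kappa\Delta^w_r$, where $r$ is the distance from $y$ to $\{s,s+w\}$. Each value of $r$ occurs at most four times. So the Kullback–Leibler divergence from $\pi^s$ to the identity is at most $4\kappa^2S(w)/\sigma^2$. Fano's method [17, Theorem 2.5] gives part 1.

### E.2 Reduction to cumulants

Let $B_1,B_2,\dots$ be the blocks. For distinct $x\in B_s$ and $y\in B_t$, put
$$h(x,y)=\big(F_{xy}-\min_{B_s\times B_t}F\big)/\sigma,$$
where the minimum is over off-diagonal entries. Put $h(x,x)=0$ and $\nu=\max h$. Let $m_{st}$ be the largest average of $h$ over a row or a column of $B_s\times B_t$. We first show that
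$$\beta:=\max\Big(\nu^2,\ \max_s\sum_t|B_t|\,m_{st}^2\Big)\le C\kappa^2\Psi(w)/\sigma^2.\tag{9}$$

If $|s-t|\le2$, then $\sigma h(x,y)\le\kappa(\theta_{|x-y|}-\theta_{6w})$. Hence
$$\sigma h\le\kappa\Delta_1^{6w},\qquad\sigma m_{st}\le\frac{2\kappa}w\sum_{r\le6w}\Delta_r^{6w}.$$
If $|s-t|\ge3$, let $r_{st}>2w$ be the distance between the blocks. Then $\sigma h\le\kappa\Delta^{5w}_r$ for each $r\in(r_{st}-w,r_{st}]$. For fixed $s$, these ranges are disjoint on each side of $s$. Now (9) follows from $\Delta_r^{jw}=\sum_{i<j}\Delta^w_{r+iw}$ and the Cauchy–Schwarz inequality.

Fix $i$, and let $Z_0\in[0,1]$ be the offset of $\pi_i$ within its block, divided by $2w$. We use [15, Theorem 2.2]. It states that, for a signal $X$ observed in independent standard Gaussian noise, every polynomial $P$ of degree at most $D$ satisfies
$$\mathbb E(P-Z_0)^2\ge\operatorname{Var}(Z_0)-\sum_{1\le|\alpha|\le D}\operatorname{cum}(Z_0,X_\alpha)^2/\alpha!\,.\tag{10}$$
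Here $\alpha$ is a multiset of coordinates, and the joint cumulant includes each coordinate of $X$ with its multiplicity.

In our model, $\alpha$ is a multigraph with $d$ edges. Cumulants of order at least two ignore additive constants. So we may replace its $j$-th coordinate, with endpoints $u$ and $v$, by $Z_j=h(\pi_u,\pi_v)$.

### E.3 One cumulant

Let $V$ consist of $i$ and the endpoints of the edges. Suppose the multigraph on $V$ has $q+1$ components. Take independent copies $\pi^1,\dots,\pi^{d+1}$ of $\pi$, and put $\omega=\exp(2\pi\sqrt{-1}/(d+1))$. Good's formula [7] reads
$$\operatorname{cum}(Z_0,\dots,Z_d)=\frac1{d+1}\,\mathbb E\prod_{j=0}^d\sum_{t=1}^{d+1}\omega^tZ_j(\pi^t).\tag{11}$$
It holds because all joint cumulants of order at most $d$ of the inner sums vanish.

A *link* is an equality $\pi^t_u=\pi^{t'}_v$ with $u$ and $v$ in different components. We claim that the expectation in (11) can be restricted to the event that links connect all components.

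Consider the event that the components connected to $i$ by links form a given proper subset $V'\subset V$. On this event, $V'$ and $V\setminus V'$ use disjoint sets of values, across all copies. Shift the copy index cyclically for the vertices outside $V'$. Each copy remains injective and the event is preserved.

The array $(\pi^t_u)_{u\in V,\,t\le d+1}$ is uniform on its support, so this shift preserves measure. It multiplies the product by $\omega^{\pm j}$, where $j\in[1,d]$ is the number of edges outside $V'$. The event therefore contributes zero, which proves the claim.

Expand the product in (11). Bound the indicator of connection by a sum over sets of $q$ links that form a tree on the components. There are at most $L^q$ such sets, where $L=(2d+1)^2(d+1)^2$. Fix any spanning forest $\mathcal F$ of the multigraph. Bound $Z_0$ by $1$, and each edge outside $\mathcal F$ by $\nu$.

Each remaining term involves at most $4d$ entries of the array. Since $b^m/\big(b(b-1)\cdots(b-m+1)\big)\le e^m$ for $m\le b$, their joint law is at most $e^{4d}$ times the law of independent uniform labels in the respective blocks.

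The forest edges and the links project onto a tree on $V$, so they form a forest on these entries. We can thus integrate leaf by leaf. A forest edge $e$ between $B_s$ and $B_t$ gives at most $m_e:=m_{st}$. A link gives at most $1/w$, and gives zero unless its endpoints share a block. Hence
$$|\operatorname{cum}(Z_0,\dots,Z_d)|\le\big(e^4(d+1)\big)^d\,(L/w)^q\,\nu^{d-|\mathcal F|}\prod_{e\in\mathcal F}m_e.\tag{12}$$
Moreover, the cumulant is zero unless the components are connected through shared blocks.

### E.4 Summation

Every multigraph with a nonzero cumulant can be grown from $\{i\}$ in $d$ steps, completing one component before starting the next. Each step is of one of three kinds. We list its total contribution to the square of (12), leaving out the first factor.

1. Add an edge between existing vertices. This contributes at most $(2d+1)^2\nu^2$.
2. Add an edge from an existing vertex to a new one. This contributes at most $(2d+1)\beta$.
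3. Start a component at a new vertex in the block of an existing vertex, and add its first edge. This contributes at most $(2d+1)\cdot2w\cdot(L/w)^2\beta$.

Take $\mathcal F$ to be the set of edges added by the last two kinds of step. Each step contributes at most $Cd^9\beta$, so
$$\sum_{|\alpha|=d}\operatorname{cum}(Z_0,X_\alpha)^2\le(Cd^{11}\beta)^d .$$
By (9), the sum in (10) is at most $1/128$ when $c$ is small enough. Also $\operatorname{Var}(Z_0)\ge(w^2-1)/(48w^2)\ge1/64$. Multiplying (10) by $4w^2$ gives part 2. ∎

## References

1. E. Abbe, A. S. Bandeira and G. Hall. Exact recovery in the stochastic block model. *IEEE Trans. Inform. Theory* 62 (2016).
2. C. Berenfeld, A. Carpentier and N. Verzelen. Seriation of Toeplitz and latent position matrices: optimal rates and computational trade-offs. arXiv:2408.10004.
3. T. T. Cai and R. Ma. Matrix reordering for noisy disordered matrices: optimality and computationally efficient algorithms. arXiv:2201.06438.
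4. J. Ding, Y. Wu, J. Xu and D. Yang. Consistent recovery threshold of hidden nearest neighbor graphs. *IEEE Trans. Inform. Theory* 67 (2021).
5. B. Even, C. Giraud and N. Verzelen. Computational barriers for permutation-based problems, and cumulants of weakly dependent random variables. arXiv:2507.07946.
6. C. Giraud, Y. Issartel and N. Verzelen. Localization in 1D non-parametric latent space models from pairwise affinities. *Electron. J. Stat.* 17 (2023).
7. I. J. Good. A new formula for cumulants. *Math. Proc. Cambridge Philos. Soc.* 78 (1975).
8. Y. Issartel, C. Giraud and N. Verzelen. Minimax optimal seriation in polynomial time. arXiv:2405.08747.
9. J. Janssen, N. Lin and A. Smith. Convergence rates of ordering, testing and estimation procedures for graphons with fast boundary decay rates. arXiv:2605.27172.
10. J. Janssen and A. Smith. Reconstruction of line-embeddings of graphons. arXiv:2007.06444.
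11. S. Kudekar, T. Richardson and R. Urbanke. Threshold saturation via spatial coupling: why convolutional LDPC ensembles perform so well over the BEC. *IEEE Trans. Inform. Theory* 57 (2011).
12. C. Mao, A. S. Wein and S. Zhang. Detection-recovery gap for planted dense cycles. arXiv:2302.06737.
13. E. Pilliat, A. Carpentier and N. Verzelen. Optimal rates for ranking a permuted isotonic matrix in polynomial time. arXiv:2310.01133.
14. W. S. Robinson. A method for chronologically ordering archaeological deposits. *American Antiquity* 16 (1951).
15. T. Schramm and A. S. Wein. Computational barriers to estimation from low-degree polynomials. *Ann. Statist.* 50 (2022).
16. R. E. Tarjan and M. Yannakakis. Simple linear-time algorithms to test chordality of graphs, test acyclicity of hypergraphs, and selectively reduce acyclic hypergraphs. *SIAM J. Comput.* 13 (1984).
17. A. B. Tsybakov. *Introduction to Nonparametric Estimation.* Springer, 2009.
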